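\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Cat}[1]{\mathsf{#1}}
\newcommand{\Sp}{\Cat{Sp}}
\newcommand{\PR}{\Cat{Pr}}
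\newcommand{\Op}{\mathcal{O}}
\newcommand{\jh}{\hat{\jmath}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RA}{\mathrm{R}}
\newcommand{\sd}{\lhd_{\mathrm{sd}}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\cIdem}{cIdem}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Sm}{Sm}

\title{A short proof of Tannaka duality for stably compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a simpler proof of Aoki's theorem that
  the spectral sheaves functor
  from stably compact spaces
  to dualizably symmetric monoidal stable \(\infty\)-categories
  is fully faithful
  and has a right adjoint described by very Schwartz idempotents.
  The adjunction comes from reading
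  the compactness of a morphism of coidempotents
  as an inequality in a frame.
  For full faithfulness,
  ordinary homology replaces chromatic homotopy theory.
  We also recover the compact Hausdorff case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Tannaka duality for compact Hausdorff spaces}

A continuous map \(Y\to X\) induces
a colimit-preserving symmetric monoidal functor
\(\Shv(X;\Sp)\to\Shv(Y;\Sp)\).
For general spaces there are other such functors,
because \(\Sp\) itself has many idempotent algebras.
Aoki~\cite{AokiCon} showed that
for compact Hausdorff spaces there are no others.
We give a short proof
of the four theorems that make up his result.

The first two concern the category \(\Cat{CH}\) of compact Hausdorff spaces
and the full subcategory
\(\CAlg(\PR_{\st})_{\rig}\subset\CAlg(\PR_{\st})\) of rigid objects.

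\begin{Theorem}\label{main_rig}
  The functor
  \(\Shv(-;\Sp)\colon\Cat{CH}^{\op}\to\CAlg(\PR_{\st})_{\rig}\)
  has a right adjoint \(\Sm^{\rig}\).
  The closed subsets of \(\Sm^{\rig}(\cat{C})\)
  are in bijection with the very nuclear idempotents of~\(\cat{C}\).
\end{Theorem}

\begin{Theorem}\label{tan_ch}
  The map \(\Sm^{\rig}(\Shv(X;\Sp))\to X\) is an isomorphism
  for every compact Hausdorff space~\(X\).
  Hence \(\Shv(-;\Sp)\colon\Cat{CH}^{\op}\to\CAlg(\PR_{\st})\)
  is fully faithful.
\end{Theorem}

\subsection{Stably compact spaces and continuous spectrum}

The main results are more general.
Let \(\Cat{SC}\) be the category of stably compact spaces and perfect maps.
Let \(\Cat{Dbl}\) be the \(\infty\)-category
of dualizable stable presentable \(\infty\)-categories
and functors having colimit-preserving right adjoints.

\begin{Theorem}\label{main_dbl}
  Spectral sheaves define a functor
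  \(\Shv(-;\Sp)\colon\Cat{SC}^{\op}\to\CAlg(\Cat{Dbl})\),
  and it has a right adjoint \(\Sm^{\con}\).
  The closed subsets of \(\Sm^{\con}(\cat{C})\)
  are in bijection with the very Schwartz idempotents of~\(\cat{C}\).
\end{Theorem}

\begin{Theorem}\label{tan_sc}
  The map \(\Sm^{\con}(\Shv(X;\Sp))\to X\) is an isomorphism
  for every stably compact space~\(X\).
  Hence the left adjoint in Theorem~\ref{main_dbl} is fully faithful.
\end{Theorem}

Like the original proof,
ours gives the unstable form of Theorem~\ref{main_dbl} as well;
see Theorem~\ref{adj}.

\subsection{Relation to earlier work}

The only previous proof we know of is the one in~\cite{AokiCon}.
We take from it the statements, the definitions,
and the plan of proving Theorem~\ref{tan_sc}
first for a point and then by passing to stalks.
We use none of its results.
There are three simplifications.

\begin{enumerate}
  \item
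    The original construction of \(\Sm^{\con}\) relies on
    a theory of restricted \(\Ind\)-objects
    and on the behavior of compact morphisms under pushouts.
    We observe that a morphism \(c\to d\) of coidempotents is compact
    exactly when \(jc\leq\jh d\) in the frame \(\cIdem(\Ind(\cat{C}))\).
    Here \(j\) and \(\jh\) are the two adjoints of the colimit functor.
    They are lattice homomorphisms,
    so the necessary closure properties are immediate.
    The spectrum is then the largest subset with an approximation property,
    and its universal property is this maximality.
  \item
    The original analysis of \(\Shv(X)\)
    uses an auxiliary spectral space
    and a formula for sheafification.
    We obtain \(\jh\) for \(\Shv(X)\)
    from the universal property of sheaves.
  \item
    The original computation of \(\Sm^{\con}(\Sp)\) uses
    \(v_{n}\)-self maps,
    the fact that every nontrivial idempotent of \(\Sp_{(p)}\)
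    lies between \(L_{n}^{\mathrm{fin}}\Sph\) and \(L_{n}\Sph\) for some~\(n\),
    and the telescope conjecture for \(\ZZ\).
    We need only the K\"unneth formula and Postnikov towers
    (Lemma~\ref{key}).
\end{enumerate}

\begin{remark}
  Several of our tools are old.
  The functor \(\jh\) is due to Johnstone--Joyal~\cite{JJ},
  and Section~\ref{ss:ind} is standard;
  see~\cite{SAG,Efimov,KNP,Ramzi}.
  The parallel between its roles for frames and for \(\infty\)-categories
  is emphasized in~\cite{Lehner}; see also~\cite{AB}.
  The continuity of \(\Shv(X)\) is known in greater generality;
  see~\cite{AL,Efimov,Lehner}.
  Section~\ref{ss:approx} is a variant of the construction
  of compactifications by round ideals~\cite{BM,Smyth,BH},
  and Lemma~\ref{regular} is due to Banaschewski--Mulvey~\cite{BM}.
  We use Zorn's lemma in Section~\ref{ss:sheaves}
  as in the Hofmann--Mislove theorem~\cite{HM}.
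  The vanishing of maps from acyclic spectra to bounded-below spectra
  is in Bousfield~\cite{Bousfield}.
\end{remark}

\subsection*{Organization}

Section~\ref{s:con} expresses compactness as an inequality,
and Section~\ref{s:sc} treats sheaves.
Sections~\ref{s:sm} and~\ref{s:ex}
prove Theorems~\ref{main_dbl} and~\ref{tan_sc}, respectively.
Section~\ref{s:rig} proves Theorems~\ref{main_rig} and~\ref{tan_ch}.

\subsection*{Conventions}

We write \(\PR\) for the \(\infty\)-category
of presentable \(\infty\)-categories and colimit-preserving functors,
\(F^{\RA}\) for the right adjoint of~\(F\),
and \(\Op(X)\) for the frame of opens of~\(X\).
Lattices are bounded, and directed sets are nonempty.

A \emph{coidempotent} in a symmetric monoidal \(\infty\)-category~\(\cat{C}\)
is a morphism \(c\to\unit\)
that becomes an equivalence after tensoring with~\(c\).
Coidempotents span a poset \(\cIdem(\cat{C})\subset\cat{C}_{/\unit}\).
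As in~\cite{AokiCon}, the starting point is
the ordinary sheaves--spectrum adjunction
\cite[Theorems~B and~3.8, Proposition~2.14]{AokiSm},
which says the following for \(\cat{C}\in\CAlg(\PR)\).
\begin{itemize}
  \item
    The poset \(\cIdem(\cat{C})\) is a small frame.
    Finite meets are tensor products,
    directed joins are filtered colimits,
    and finite joins are computed by tensor products and finite colimits.
    Thus a symmetric monoidal functor
    induces a lattice homomorphism if it preserves finite colimits,
    and a frame homomorphism if it preserves all colimits.
  \item
    For a locale~\(X\), restriction to representable sheaves gives
    \begin{equation}\label{e:adj}
      \Map_{\CAlg(\PR)}(\Shv(X),\cat{C})
      \simeq
      \Map_{\Cat{Frm}}(\Op(X),\cIdem(\cat{C})).
    \end{equation}
  \item
    If \(\cat{C}\) is stable,
    sending \(c\) to the cofiber \(E_{c}\) of \(c\to\unit\)
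    identifies \(\cIdem(\cat{C})\) with the poset of idempotent algebras.
    We have \(c\otimes E_{c}=0\).
\end{itemize}

\section{Continuous categories and compact morphisms}\label{s:con}

Section~\ref{ss:ind} gives a criterion for strong continuity.
Section~\ref{ss:cpt} uses it to describe
compact morphisms of coidempotents.

\subsection{Continuous categories}\label{ss:ind}

For \(\cat{C}\in\PR\),
we write \(\Ind(\cat{C})\) for \(\Ind(\cat{C}_{\kappa})\),
where \(\cat{C}_{\kappa}\) consists of the \(\kappa\)-compact objects.
Each argument involves only a small set of data,
and we take the regular cardinal \(\kappa\) large enough for it.
In particular,
the objects under discussion are \(\kappa\)-compact,
and the functors and tensor products preserve \(\kappa\)-compact objects.

The colimit functor \(k\colon\Ind(\cat{C})\to\cat{C}\)
has a fully faithful right adjoint~\(j\).
On \(\cat{C}_{\kappa}\) this is the Yoneda embedding:
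It preserves finite colimits,
and its values are compact and generate under filtered colimits.
If \(\cat{C}\) lies in \(\CAlg(\PR)\), then so does \(\Ind(\cat{C})\),
and \(k\) and \(j\rvert_{\cat{C}_{\kappa}}\) are symmetric monoidal
\cite[Section~4.8.1]{HA}.

We call \(\cat{C}\) \emph{continuous}
if it is a retract in \(\PR\) of a compactly generated \(\infty\)-category.
By~\cite[Section~21.1.2]{SAG},
this holds if and only if \(k\) has a left adjoint~\(\jh\).
Since \(j\) is fully faithful, so is~\(\jh\).
Hence its essential image is closed under colimits
and consists of those \(Y\) for which
the counit \(\jh kY\to Y\) is an equivalence.

A morphism of \(\PR\) is \emph{strongly continuous}
if its right adjoint preserves filtered colimits.
Continuous \(\infty\)-categories and strongly continuous functors
form a subcategory \(\PR^{\con}\subset\PR\).
Its full subcategory of stable objects is \(\Cat{Dbl}\)
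by~\cite[Proposition~D.7.3.1]{SAG}.

\begin{lemma}\label{criterion}
  Let \(\cat{C}\) be continuous
  and \(G\colon\cat{A}\to\Ind(\cat{C})\) strongly continuous.
  Then \(F=kG\) is strongly continuous
  if and only if \(G\) lands in the image of~\(\jh\).
\end{lemma}

\begin{proof}
  We have \(F^{\RA}=G^{\RA}j\).
  The map
  \(\Map(Ga,Y)\to\Map(\jh kGa,Y)\simeq\Map(kGa,kY)\)
  induced by the counit is given by applying~\(k\).
  So it is the result of applying \(\Map(a,-)\) to
  \(G^{\RA}Y\to G^{\RA}jkY=F^{\RA}kY\).
  Therefore \(G\) lands in the image of~\(\jh\)
  if and only if \(G^{\RA}\to F^{\RA}k\) is an equivalence.
  If it is, \(F^{\RA}\simeq G^{\RA}\jh\) preserves filtered colimits.
  Conversely, if \(F^{\RA}\) preserves filtered colimits,
  then so do \(G^{\RA}\) and \(F^{\RA}k\),
  and they agree on the image of~\(j\).
\end{proof}

Taking \(G=\Ind(F)\jh\) gives the following:

\begin{corollary}\label{functor}
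  A colimit-preserving functor \(F\) between continuous \(\infty\)-categories
  is strongly continuous
  if and only if \(\Ind(F)\jh\) lands in the image of~\(\jh\).
  In this case \(\Ind(F)\jh\simeq\jh F\).
\end{corollary}

It follows that the tensor product of \(\PR\) restricts to \(\PR^{\con}\).
For objects this is clear from the definition.
For morphisms \(F\) and~\(F'\),
the functor
\(H=(\jh\otimes\jh)(F\otimes F')\simeq(\Ind(F)\otimes\Ind(F'))(\jh\otimes\jh)\)
is strongly continuous,
and \((F\otimes F')^{\RA}\simeq H^{\RA}(\jh\otimes\jh)\).

\begin{corollary}\label{monoidal}
  Suppose that \(\cat{C}\in\CAlg(\PR)\) is continuous.
  It lies in \(\CAlg(\PR^{\con})\)
  if and only if the image of~\(\jh\)
  contains the unit and is closed under tensor products.
  In this case \(\jh\) is symmetric monoidal.
\end{corollary}

\begin{proof}
  For \(n\geq0\), apply Lemma~\ref{criterion} to the composite
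  \(\cat{C}^{\otimes n}\to\Ind(\cat{C})^{\otimes n}\to\Ind(\cat{C})\)
  of \(\jh^{\otimes n}\) with the multiplication.
  It is strongly continuous,
  because the first functor has the right adjoint \(k^{\otimes n}\)
  and the second preserves compact objects.
  Its composite with \(k\) is the \(n\)-fold multiplication of~\(\cat{C}\).
  Since exterior products generate \(\cat{C}^{\otimes n}\) under colimits,
  this proves the first claim.
  For the second,
  \(k\) restricts to a symmetric monoidal equivalence
  from the image of~\(\jh\) to~\(\cat{C}\), with inverse~\(\jh\).
\end{proof}

\subsection{Compact morphisms of coidempotents}\label{ss:cpt}

A morphism \(u\colon c\to d\) is \emph{compact}
if for every filtered diagram \((y_{i})_{i}\)
the left square below has a diagonal filler.
\begin{equation*}
  \begin{tikzcd}
    \varinjlim_{i}\Map(d,y_{i})\ar[r]\ar[d]&
    \varinjlim_{i}\Map(c,y_{i})\ar[d]\\
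    \Map(d,\varinjlim_{i}y_{i})\ar[r]\ar[ur,dashed]&
    \Map(c,\varinjlim_{i}y_{i})
  \end{tikzcd}
  \qquad
  \begin{tikzcd}
    jd&jc\ar[l]\ar[dl,dashed]\\
    \jh d\ar[u]&\jh c\ar[l]\ar[u]
  \end{tikzcd}
\end{equation*}
For example,
a compact morphism of spectra factors through a finite spectrum,
as one sees by writing \(d\) as a filtered colimit of finite spectra.

In a continuous \(\infty\)-category,
the left square is obtained from the right one
by mapping to the \(\Ind\)-object \(Y=(y_{i})_{i}\).
It follows that \(u\) is compact
if and only if \(j(u)\) lifts along \(\jh d\to jd\).
Indeed, a filler for \(Y=\jh d\) sends the identity to such a lift.
Conversely, a lift fills the right square,
since \(\Map(\jh c,-)\) inverts \(\jh d\to jd\).

\begin{definition}\label{admissible}
  A relation \(\lhd\) on a frame is \emph{admissible} if the following hold:
  \begin{enumerate}[label=(\roman*)]
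    \item
      It is contained in \(\leq\),
      and \(a'\leq a\lhd b\leq b'\) implies \(a'\lhd b'\).
    \item
      We have \(\bot\lhd\bot\) and \(\top\lhd\top\).
      If \(a\lhd b\) and \(a'\lhd b'\),
      then \(a\wedge a'\lhd b\wedge b'\) and \(a\vee a'\lhd b\vee b'\).
    \item
      If \(D\) is directed and \(a\lhd\bigvee D\),
      then \(a\lhd d\) for some \(d\in D\).
  \end{enumerate}
\end{definition}

Let \(\cat{C}\) be an object of \(\CAlg(\PR^{\con})\).
By Corollary~\ref{monoidal}, we have two maps
\begin{equation*}
  j,\ \jh\colon\cIdem(\cat{C})\to\cIdem(\Ind(\cat{C})).
\end{equation*}
The first is a lattice homomorphism,
and the second is a frame homomorphism.
The counit gives \(\jh ky\leq y\)
for every coidempotent \(y\) of \(\Ind(\cat{C})\);
in particular, \(\jh d\leq jd\).
For coidempotents \(c\) and \(d\) of~\(\cat{C}\),
we write \(c\lhd d\) if \(c\leq d\)
and the morphism \(c\to d\) is compact in~\(\cat{C}\).

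\begin{proposition}\label{inequality}
  We have \(c\lhd d\) if and only if \(jc\leq\jh d\).
  The relation \(\lhd\) is admissible.
\end{proposition}

\begin{proof}
  A lift of \(jc\to jd\) to \(\jh d\) is a morphism over the unit,
  so it gives \(jc\leq\jh d\).
  Conversely, \(jc\leq\jh d\) gives \(c\leq d\) by applying~\(k\).
  The composite \(jc\to\jh d\to jd\) is then \(j(c\to d)\),
  because coidempotents form a poset.

  Conditions (i) and~(ii) now hold
  because \(j\) and \(\jh\) are lattice homomorphisms.
  Condition~(iii) holds
  because \(jc\) is a compact object and \(\jh\) preserves filtered colimits.
\end{proof}

\begin{remark}\label{stable}
  If \(\cat{C}\) is stable and \(c\leq d\),
  then \(c\lhd d\) if and only if \(E_{c}\to E_{d}\) is compact.
  Indeed, \(j\) and \(\jh\) are exact,
  so \(jc\leq\jh d\) means that there is a morphism
  \(jE_{c}\to\jh E_{d}\) under the unit.
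  Such a morphism lifts \(jE_{c}\to jE_{d}\).
  Conversely, every lift is under the unit,
  since \(\Map(\jh\unit,-)\) inverts \(\jh E_{d}\to jE_{d}\).
\end{remark}

\section{Sheaves on stably compact spaces}\label{s:sc}

In this section, we compute \(\jh\) for \(\Shv(X)\)
and determine the strongly continuous symmetric monoidal functors out of it.

In a frame,
\(V\ll U\) means that every directed set with join \(\geq U\)
has an element \(\geq V\).
The frame is \emph{stably continuous} if
\(U=\bigvee_{V\ll U}V\) for all~\(U\),
if \(\top\ll\top\),
and if \(V\ll U\) and \(V\ll U'\) imply \(V\ll U\wedge U'\).
The category \(\Cat{SC}\) is opposite to that of
stably continuous frames and frame homomorphisms preserving~\(\ll\).
We use two classical facts~\cite[Chapter~VII]{Johnstone}:
In such a frame \(\ll\) \emph{interpolates},
i.e., \(V\ll U\) implies \(V\ll W\ll U\) for some~\(W\);
and every such frame is \(\Op(X)\) for a sober space~\(X\).

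\begin{proposition}\label{shv}
  For a stably compact space~\(X\),
  the \(\infty\)-category \(\Shv(X)\) lies in \(\CAlg(\PR^{\con})\),
  and \(\jh U=\bigvee_{V\ll U}jV\) for every open~\(U\).
\end{proposition}

\begin{proof}
  Write \(\cat{C}=\Shv(X)\).
  The map \(U\mapsto\{V\mid V\ll U\}\)
  from \(\Op(X)\) to its frame of ideals
  is left adjoint to the join map,
  and it preserves finite meets by assumption.
  So it is a frame homomorphism.
  The lattice homomorphism
  \(j\colon\Op(X)\to\cIdem(\Ind(\cat{C}))\)
  extends to a frame homomorphism on ideals.
  Hence \(U\mapsto\bigvee_{V\ll U}jV\) is a frame homomorphism.
  By~\eqref{e:adj}, it extends to a morphism
  \(L\colon\cat{C}\to\Ind(\cat{C})\) in \(\CAlg(\PR)\),
  and there is an equivalence \(\eta\colon\id\simeq kL\).
  By Corollary~\ref{monoidal},
  it suffices to show that \(L\) is left adjoint to~\(k\).

  The transformation \(L\to j\) adjoint to \(\eta^{-1}\)
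  extends by filtered colimits to \(\epsilon\colon Lk\to\id\).
  By construction, \(k\epsilon\) is an equivalence on \(j(\cat{C}_{\kappa})\),
  and hence everywhere.
  We claim that \(\epsilon L\) is also an equivalence.
  Its source and target preserve colimits,
  so we may evaluate at an open~\(U\).
  There it is an endomorphism of \(LU\), once we identify \(LkLU\) with \(LU\).
  But \(LU\) is a coidempotent and the unit of \(\Ind(\cat{C})\) is final,
  so every endomorphism of \(LU\) is homotopic to the identity.

  Thus the maps
  \(\Map(La,Y)\rightleftarrows\Map(a,kY)\)
  determined by \(\eta\) and \(\epsilon\)
  compose to equivalences in both orders,
  and \(L\) is left adjoint to~\(k\).
\end{proof}

\begin{proposition}\label{shv_map}
  Let \(X\) be stably compact and \(\cat{C}\in\CAlg(\PR^{\con})\).
  Let \(F\colon\Shv(X)\to\cat{C}\) correspond under~\eqref{e:adj}
  to \(f\colon\Op(X)\to\cIdem(\cat{C})\).
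  Then \(F\) is strongly continuous
  if and only if \(V\ll U\) implies \(f(V)\lhd f(U)\).
\end{proposition}

\begin{proof}
  The opens generate \(\Shv(X)\) under colimits.
  So by Corollary~\ref{functor},
  \(F\) is strongly continuous if and only if, for each~\(U\),
  the coidempotent
  \begin{equation*}
    y=\Ind(F)\jh U=\bigvee_{V\ll U}jf(V)
  \end{equation*}
  is in the image of~\(\jh\).
  Since \(ky=f(U)\), the counit is the inequality \(\jh f(U)\leq y\).
  It is an equality
  if and only if \(jf(V)\leq\jh f(U)\) for all \(V\ll U\).
\end{proof}

In particular, \(V\ll U\) implies \(V\lhd U\) in \(\Shv(X)\),
and perfect maps induce strongly continuous functors.
So we have a functor \(\Shv\colon\Cat{SC}^{\op}\to\CAlg(\PR^{\con})\).

\section{Continuous spectrum}\label{s:sm}

We extract a stably continuous frame from any admissible relation
in Section~\ref{ss:approx},
and deduce Theorem~\ref{main_dbl} in Section~\ref{ss:adj}.

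\subsection{Approximating subsets}\label{ss:approx}

Let \(\lhd\) be an admissible relation on a frame~\(P\).

\begin{definition}
  A subset \(S\subset P\) is \emph{approximating}
  if \(s=\bigvee\{t\in S\mid t\lhd s\}\) for every \(s\in S\).
  A union of approximating subsets is approximating,
  so there is a largest one. We denote it by \(P_{\lhd}\).
\end{definition}

\begin{lemma}\label{core}
  The subset \(P_{\lhd}\) is a subframe.
  It is stably continuous, and its relation \(\ll\) is the restriction of~\(\lhd\).
  For a stably continuous frame~\(R\),
  a frame homomorphism \(R\to P\) sends \(\ll\) to \(\lhd\)
  if and only if it lands in \(P_{\lhd}\)
  and preserves \(\ll\) as a map to \(P_{\lhd}\).
\end{lemma}

\begin{proof}
  By (ii) and distributivity,
  the finite meets of elements of \(P_{\lhd}\) form an approximating subset.
  By~(i), so do the joins.
  By maximality, \(P_{\lhd}\) is a subframe.

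  Each \(s\in P_{\lhd}\) is the join of \(\{t\in P_{\lhd}\mid t\lhd s\}\),
  which is directed by~(ii).
  So \(\ll\) implies \(\lhd\) on \(P_{\lhd}\),
  and the converse follows from~(iii).
  Then \(P_{\lhd}\) is stably continuous by~(ii).
  Finally, if a frame homomorphism \(R\to P\) sends \(\ll\) to \(\lhd\),
  its image is approximating and therefore lies in \(P_{\lhd}\).
\end{proof}

We compare this with the construction in~\cite{AokiCon}.
Let \(\sd\) be the largest subrelation of \(\lhd\)
that satisfies~(i) and interpolates.
Call an ideal \(I\subset P\) \emph{round}
if for every \(a\in I\) there is \(b\in I\) with \(a\sd b\).

\begin{lemma}\label{round}
  The elements of \(P_{\lhd}\) are exactly the joins of round ideals.
\end{lemma}

\begin{proof}
  Consider the relation that holds between \(a\) and \(b\)
  when \(a\leq t\ll t'\leq b\) for some \(t,t'\in P_{\lhd}\).
  It satisfies~(i) and interpolates, so it is contained in~\(\sd\).
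  Hence for \(s\in P_{\lhd}\),
  the ideal generated by \(\{t\in P_{\lhd}\mid t\ll s\}\) is round,
  and its join is~\(s\).

  Conversely, we show that the set \(S\) of joins of round ideals is approximating.
  Let \(I\) be round with join~\(s\), and let \(a_{0}\in I\).
  Choose \(a_{0}\sd b\sd b'\) in~\(I\),
  and then inductively \(a_{n}\sd a_{n+1}\sd b\).
  The element \(t=\bigvee_{n}a_{n}\) lies in~\(S\),
  and \(a_{0}\leq t\leq b\lhd s\).
\end{proof}

\subsection{The adjunction}\label{ss:adj}

Let \(\cat{C}\in\CAlg(\PR^{\con})\).
By definition~\cite[Section~5.1]{AokiCon},
a coidempotent is \emph{very Schwartz}
if it is the join of a round ideal
for the relation \(\lhd\) of Proposition~\ref{inequality}.
By Lemmas~\ref{core} and~\ref{round},
these form the stably continuous frame \(\cIdem(\cat{C})_{\lhd}\).
Let \(\Sm^{\con}(\cat{C})\) be the corresponding stably compact space.

\begin{theorem}\label{adj}
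  The functor \(\Shv\colon\Cat{SC}^{\op}\to\CAlg(\PR^{\con})\)
  has a right adjoint, given on objects by \(\Sm^{\con}\).
\end{theorem}

\begin{proof}
  By Proposition~\ref{shv_map} and Lemma~\ref{core},
  the spaces
  \begin{equation*}
    \Map_{\CAlg(\PR^{\con})}(\Shv(X),\cat{C})
    \qquad\text{and}\qquad
    \Map_{\Cat{SC}}(\Sm^{\con}(\cat{C}),X)
  \end{equation*}
  are both identified, naturally in~\(X\),
  with the set of frame homomorphisms
  \(\Op(X)\to\cIdem(\cat{C})\) sending \(\ll\) to~\(\lhd\).
\end{proof}

\begin{remark}\label{natural}
  Every morphism \(\cat{C}\to\cat{D}\) in \(\CAlg(\PR^{\con})\)
  preserves very Schwartz coidempotents:
  Apply this identification to the composite
  \(\Shv(\Sm^{\con}(\cat{C}))\to\cat{C}\to\cat{D}\).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main_dbl}]
  Recall that \(\Sp\) is an idempotent algebra in \(\PR\)
  whose modules are the stable objects~\cite[Proposition~4.8.2.18]{HA}.
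  Its unit is strongly continuous because \(\Sph\) is compact,
  so it is also an idempotent algebra in \(\PR^{\con}\).
  Hence \(\Sp\otimes-\) is left adjoint to the inclusion
  \(\CAlg(\Cat{Dbl})\subset\CAlg(\PR^{\con})\).
  We compose this adjunction with that of Theorem~\ref{adj}.

  Very Schwartz idempotents are defined like very Schwartz coidempotents,
  using compact morphisms of idempotents.
  By Remark~\ref{stable}, they are the \(E_{c}\) with \(c\) very Schwartz.
  We match \(E_{c}\) with the closed complement of the open~\(c\).
\end{proof}

\section{Computing continuous spectra}\label{s:ex}

We prove Theorem~\ref{tan_sc} for a point in Section~\ref{ss:point}
and in general in Section~\ref{ss:sheaves}.

\subsection{Spectra}\label{ss:point}

\begin{proposition}\label{point}
  The only very Schwartz coidempotents of \(\Sp\) are \(0\) and~\(\Sph\).
\end{proposition}

This follows from the next lemma,
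in which abelian groups stand for their Eilenberg--Mac~Lane spectra.

\begin{lemma}\label{key}
  Let \(c\lhd d\) be coidempotents of \(\Sp\).
  \begin{enumerate}
    \item If \(d\otimes\QQ=0\), then \(c=0\).
    \item If \(c\otimes\QQ\neq0\), then \(d=\Sph\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(u\colon A\to B\) be \(c\to d\) in case~(1)
  and \(E_{c}\to E_{d}\) in case~(2).
  It is compact (see Remark~\ref{stable}),
  so it factors through a finite spectrum.
  Let \(A'\) be whichever of \(c\) and \(E_{c}\) is not~\(A\).
  Since \(A\otimes A'=0\), the K\"unneth formula shows that
  for any field~\(K\), one of \(A\otimes K\) and \(A'\otimes K\) vanishes.

  First, \(N\cdot\id_{A}=0\) for some integer \(N>0\).
  In case~(1), \(u\) is torsion,
  as is any map from a finite spectrum to the rationally trivial spectrum~\(d\),
  and \(A\otimes u\) is an equivalence with source \(A\otimes A\simeq A\).
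  In case~(2), we have \(A\otimes\QQ=0\).
  So the unit \(\Sph\to A\) is torsion,
  and it becomes an equivalence after tensoring with~\(A\).

  Next, \(A\otimes\ZZ=0\).
  Suppose that \(A\otimes\FF_{p}\neq0\) for some prime~\(p\).
  Then \(A'\otimes\FF_{p}=0\), and so \(A'\otimes\ZZ/p^{n}=0\) for all~\(n\).
  The cofiber sequence \(c\to\Sph\to E_{c}\) gives
  \(A\otimes\ZZ/p^{n}\simeq\ZZ/p^{n}\) for all~\(n\),
  which is impossible since \(N\) kills the left side.
  Therefore every prime acts invertibly on \(A\otimes\ZZ\).
  As \(N\) acts by zero, \(A\otimes\ZZ\) vanishes.

  Consequently, the mapping spectrum from \(A\)
  to any Eilenberg--Mac~Lane spectrum is zero.
  By the Postnikov tower,
  so is the mapping spectrum to any bounded-below spectrum.
  Finite spectra are bounded below, so \(u\) is null.
  In case~(1), the equivalence \(c\otimes u\) is then null, so \(c=0\).
  In case~(2), the unit of \(E_{d}\) factors through~\(u\), so \(E_{d}=0\).
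\end{proof}

\begin{proof}[Proof of Proposition~\ref{point}]
  A very Schwartz coidempotent \(d\)
  is the filtered colimit of the coidempotents \(c\lhd d\).
  If \(d\otimes\QQ=0\), they all vanish by Lemma~\ref{key}, so \(d=0\).
  Otherwise one of them is rationally nontrivial,
  and the lemma gives \(d=\Sph\).
\end{proof}

\subsection{Spectral sheaves}\label{ss:sheaves}

Let \(X\) be stably compact.
We write \(\Sph_{U}=\Sigma^{\infty}_{+}U\)
for the coidempotent of \(\Shv(X;\Sp)\) associated with an open~\(U\).
The stalk functor at \(x\in X\) is
\(e\mapsto e_{x}=\varinjlim_{V\ni x}e(V)\).
Its right adjoint \(x_{*}\) sends a spectrum \(A\) to the sheaf
whose value on \(V\) is \(A\) if \(x\in V\) and \(0\) otherwise.
The following observations also appear
in the argument of~\cite[Section~6.2]{AokiCon}.

\begin{lemma}\label{stalk}
  Let \(e\) be a coidempotent of \(\Shv(X;\Sp)\), and let \(x\in X\).
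  \begin{enumerate}
    \item If \(e_{x}=\Sph\), then \(\Sph_{V}\leq e\) for some open \(V\ni x\).
    \item If \(e_{x}=0\), then \(e\leq\Sph_{W}\)
      for \(W=X\setminus\overline{\{x\}}\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case~(1), the stalk of \(E_{e}\) at \(x\) is zero,
  so the unit section of \(E_{e}\) vanishes on some open \(V\ni x\).
  Thus \(\Sph_{V}\to\unit\to E_{e}\) is null,
  and \(\Sph_{V}\to\unit\) lifts to~\(e\).

  In case~(2), consider the map from the constant presheaf \(\Sph\) to \(x_{*}\Sph\).
  Its fiber has the value \(\Sph\) on the opens contained in~\(W\)
  and \(0\) on the others.
  Sheafifying gives a fiber sequence \(\Sph_{W}\to\unit\to x_{*}\Sph\).
  Since \(e_{x}=0\), every map \(e\to x_{*}\Sph\) is null,
  so \(e\to\unit\) lifts to~\(\Sph_{W}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tan_sc}]
  We must show that the frame homomorphism \(U\mapsto\Sph_{U}\)
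  is a bijection onto the very Schwartz coidempotents.
  It is injective, as one sees on stalks.
  Let \(e\) be very Schwartz,
  and let \(U\) be the largest open with \(\Sph_{U}\leq e\).
  Since \(e\) is the join of the \(b\lhd e\),
  it suffices to show that \(b\lhd\Sph_{U}\) for each such~\(b\).

  Suppose that this fails for some~\(b\).
  By~(iii) and Zorn's lemma,
  there is a maximal open \(W\supset U\) for which \(b\lhd\Sph_{W}\) fails.
  By (i) and~(ii), \(W\) is neither \(X\)
  nor the intersection of two strictly larger opens.
  As \(X\) is sober, \(W=X\setminus\overline{\{x\}}\) for some point~\(x\).

  The map \(x\colon{*}\to X\) is perfect,
  since \(\ll\) and \(\leq\) agree on \(\Op({*})\).
  So \(e_{x}\) is very Schwartz by Remark~\ref{natural},
  and it is \(\Sph\) or \(0\) by Proposition~\ref{point}.
  We apply Lemma~\ref{stalk}.
  If \(e_{x}=\Sph\), then \(x\in U\subset W\), which is absurd.
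  If \(e_{x}=0\), then \(b\lhd e\leq\Sph_{W}\),
  contrary to the choice of~\(W\).
\end{proof}

\begin{remark}
  We do not assume that \(\Shv(X)\) is hypercomplete,
  and we never test an equivalence of sheaves on stalks.
\end{remark}

\section{Rigid spectrum}\label{s:rig}

In this section, we apply Section~\ref{ss:approx} to a second relation.
In a frame, write \(a\prec b\) if there is a \emph{witness} \(r\)
with \(a\wedge r=\bot\) and \(b\vee r=\top\).
The frame is \emph{compact} if \(\top\ll\top\),
and \emph{regular} if \(b=\bigvee_{a\prec b}a\) for all~\(b\).
Compact regular frames form a category
equivalent to \(\Cat{CH}^{\op}\)~\cite[Section~III.1]{Johnstone}.

On a compact frame, \(\prec\) is admissible.
Condition~(i) is clear.
For~(ii), take joins and meets of witnesses.
For~(iii), if \(r\vee\bigvee D=\top\),
then \(r\vee d=\top\) for some \(d\in D\).

\begin{lemma}[Banaschewski--Mulvey]\label{regular}
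  For a compact frame~\(P\), the subframe \(P_{\prec}\) is compact regular
  and contains the image of every homomorphism from a regular frame to~\(P\).
\end{lemma}

\begin{proof}
  Frame homomorphisms preserve~\(\prec\).
  So the image of a regular frame is approximating,
  which proves the last claim.
  By Lemma~\ref{core}, \(R=P_{\prec}\) is stably continuous
  and its relation \(\ll\) is the relation \(\prec\) of~\(P\).
  It remains to find witnesses inside~\(R\).

  Let \(\neg t\) be the largest element of \(P\) disjoint from~\(t\).
  Note that \(u\prec v\) implies \(\neg v\prec\neg u\), with witness~\(v\).
  For \(a\in R\), put
  \begin{equation*}
    a^{\dagger}=\bigvee\{\neg t\mid t\in R,\ a\prec t\}\leq\neg a.
  \end{equation*}
  Given \(a\prec t\) in~\(R\),
  interpolate to get \(a\prec u\prec v\prec t\) in~\(R\).
  Then
  \(\neg t\leq v^{\dagger}\leq\neg v\prec\neg u\leq a^{\dagger}\).
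  Hence \(\{a^{\dagger}\mid a\in R\}\) is approximating,
  and so it is contained in~\(R\).
  If \(a\prec b\) in~\(R\), choose \(a\prec t\prec b\) in~\(R\).
  Then \(b\vee a^{\dagger}\geq b\vee\neg t=\top\),
  so \(a^{\dagger}\) is a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_rig}]
  The functor lands in rigid \(\infty\)-categories
  by~\cite[Theorem~6.5]{AokiVer}.
  A rigid \(\cat{C}\) has a compact unit by definition,
  so \(P=\cIdem(\cat{C})\) is compact.
  Let \(\Sm^{\rig}(\cat{C})\) be the compact Hausdorff space with frame \(P_{\prec}\).
  By~\eqref{e:adj} and Lemma~\ref{regular},
  \begin{equation*}
    \Map_{\CAlg(\PR_{\st})}(\Shv(X;\Sp),\cat{C})
    \simeq\Map_{\Cat{Frm}}(\Op(X),P)
    \simeq\Map_{\Cat{CH}}(\Sm^{\rig}(\cat{C}),X)
  \end{equation*}
  naturally in \(X\in\Cat{CH}\). This is the adjunction.

  In~\cite[Section~7.3]{AokiCon},
  a map of idempotents \(E_{a}\to E_{b}\) is called \emph{trace class}
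  if there is an \(r\) with \(E_{b}\otimes E_{r}=0\)
  and \(\unit\simeq E_{a}\times_{E_{a}\otimes E_{r}}E_{r}\).
  These conditions say that \(b\vee r=\top\) and \(a\wedge r=\bot\).
  The \emph{very nuclear} idempotents are defined there
  as the joins of round ideals for this relation.
  By Lemma~\ref{round}, they are the \(E_{c}\) with \(c\in P_{\prec}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tan_ch}]
  A compact Hausdorff space \(X\) is stably compact.
  Let \(P=\cIdem(\Shv(X;\Sp))\).
  If \(a\prec b\) in \(P\) with witness~\(r\), then
  \begin{equation*}
    ja=ja\wedge(\jh b\vee\jh r)\leq\jh b\vee(ja\wedge jr)=\jh b,
  \end{equation*}
  so \(a\lhd b\).
  Hence \(P_{\prec}\) is approximating for~\(\lhd\),
  and \(P_{\prec}\subset P_{\lhd}\).
  Theorem~\ref{tan_sc} identifies \(P_{\lhd}\) with \(\Op(X)\),
  which lies in \(P_{\prec}\) by Lemma~\ref{regular}.
  Therefore \(P_{\prec}=\Op(X)\).
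\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
F.~Abell\'an and T.~Blom.
\emph{Lax-idempotent monads in homotopy theory}.
arXiv:2610.41904.

\bibitem{AL}
M.~Anel and D.~Lejay.
\emph{Exponentiable higher toposes}.
arXiv:1802.10425.

\bibitem{AokiVer}
K.~Aoki.
\emph{Posets for which Verdier duality holds}.
Selecta Math.\ (N.S.) 29 (2023), Paper No.~78.

\bibitem{AokiSm}
K.~Aoki.
\emph{The sheaves--spectrum adjunction}.
arXiv:2302.04069.

\bibitem{AokiCon}
K.~Aoki.
\emph{Very Schwartz coidempotents and continuous spectrum}.
arXiv:2505.04817.

\bibitem{BM}
B.~Banaschewski and C.~J. Mulvey.
\emph{Stone--\v{C}ech compactification of locales~I}.
Houston J. Math.\ 6 (1980), 301--312.

\bibitem{BH}
G.~Bezhanishvili and J.~Harding.
\emph{Stable compactifications of frames}.
Cah.\ Topol.\ G\'eom.\ Diff\'er.\ Cat\'eg.\ 55 (2014).

\bibitem{Bousfield}
A.~K. Bousfield.
\emph{The localization of spectra with respect to homology}.
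Topology 18 (1979), 257--281.

\bibitem{Efimov}
A.~I. Efimov.
\emph{K-theory and localizing invariants of large categories}.
arXiv:2405.12169.

\bibitem{HM}
K.~H. Hofmann and M.~W. Mislove.
\emph{Local compactness and continuous lattices}.
In Continuous Lattices, Lecture Notes in Math.\ 871, Springer, 1981.

\bibitem{Johnstone}
P.~T. Johnstone.
\emph{Stone Spaces}.
Cambridge University Press, 1982.

\bibitem{JJ}
P.~T. Johnstone and A.~Joyal.
\emph{Continuous categories and exponentiable toposes}.
J. Pure Appl.\ Algebra 25 (1982), 255--296.

\bibitem{KNP}
A.~Krause, T.~Nikolaus, and P.~P\"utzst\"uck.
\emph{Sheaves on manifolds}.
Lecture notes, 2024.

\bibitem{Lehner}
G.~Lehner.
\emph{Algebraic \(K\)-theory of stably compact spaces}.
arXiv:2602.18245.

\bibitem{HA}
J.~Lurie.
\emph{Higher Algebra}. 2017.

\bibitem{SAG}
J.~Lurie.
\emph{Spectral Algebraic Geometry}. 2018.

\bibitem{Ramzi}
M.~Ramzi.
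\emph{Dualizable presentable \(\infty\)-categories}.
arXiv:2410.21537.

\bibitem{Smyth}
M.~B. Smyth.
\emph{Stable compactification~I}.
J. London Math.\ Soc.\ (2) 45 (1992), 321--340.

\end{thebibliography}

\end{document}
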